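\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dens}{dens}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal density of extensible lattice sets]{The optimal density in the extensible no-four-on-a-circle and no-$(k+1)$-in-line problems}
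\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large can $\liminf |S\cap[n]^2|/n$ be if $S\subset\Z^2$ has no four points on a circle or a line? Ghosal and Goenka showed that it can be positive. We show that its supremum is the value $\kappa_\circ$ of an explicit linear program over measures on $[0,1]$, with constraints indexed by the rationals. For every $k\ge3$, we show that the supremum over sets with at most $k$ points on a line is $\kappa k$, where $\kappa$ is the value of a simpler program of the same kind. We prove that $0.64<\kappa<0.74$ and $1.6<\kappa_\circ<2.22$. The upper bound also holds for $k=2$, so infinite no-three-in-line sets are strictly sparser than the best finite ones.
\end{abstract}

\maketitle

\section{Introduction}

Dudeney's no-three-in-line problem~\cite{Dud} asks how many points of $[n]^2$ can be chosen with no three collinear. The answer is at most $2n$. The lower bound $(3/2-o(1))n$ of Hall, Jackson, Sudbery and Wild~\cite{HJSW} was only recently improved (see Prellberg~\cite{Pre} and the references there). If $k\ge3$ points are allowed on a line, then Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite{GGGKKP} showed that the answer is $kn$ for large $n$. For the problem of Erd\H os and Purdy, which forbids four points on a circle or a line, they obtained $2n-o(n)$ points, while Thiele~\cite{Thi} proved the upper bound $(5n-3)/2$.

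The \emph{extensible} versions of these problems ask for one set $S\subset\Z^2$ that is large in every square, that is, for which
\[
\dens(S):=\liminf_{n\to\infty}\frac{|S\cap[n]^2|}{n}
\]
is large. This question is due to Erde for collinear triples (see~\cite{Gho,NNW}), and to Ghosal, Goenka and Keevash~\cite{GGK} for circles. Ghosal and Goenka~\cite{GG} proved that $\dens(S)>0$ is possible for circles, and deduced that $\dens(S)=\Omega(k)$ is possible with at most $k\ge3$ points on a line. G\'abriel, J\'anosik, Melj\'an and N\'ador~\cite{GJMN} asked for the largest achievable density in the latter problem, and showed that it is less than $0.897k$. In this paper we determine the optimal density for circles, and for lines whenever $k\ge3$ is fixed.

To state the answer, write $r(x)=x_1+x_2$ and $s(x)=x_2/r(x)$ for $x\in\N^2$, and put $z(s)=(1-s,s)$. We think of a measure $g$ on $[0,1]$ as describing a set that has about $Ng(A)$ points with $r(x)\le N$ and $s(x)\in A$. Such a set has about $\val(g)n$ points in $[n]^2$, where
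\[
\val(g):=\int\frac{g(ds)}{\max(s,1-s)}.
\]
For a primitive vector $v\in\Z^2$, put $d_v(s)=\det(v,z(s))$. The \emph{sides} of $v$ are the two sets $\{s\in(0,1):\pm d_v(s)>0\}$, one of which may be empty. The \emph{load} of $g$ on a side is its measure under $g_v:=g/|d_v|$. This is the average number of points on a lattice line parallel to $v$ on that side of the origin. A reduced fraction $a/b\in[0,1]$ corresponds to $v=(b-a,a)$, with $d_v(s)=bs-a$. We call $g$ \emph{$k$-admissible} if it gives no mass to the rationals and
\[
\int_{s>a/b}\frac{g(ds)}{bs-a}\le k\quad\text{and}\quad\int_{s<a/b}\frac{g(ds)}{a-bs}\le k\qquad\text{for every reduced }a/b\in[0,1].
\]

Circles give one more kind of constraint: two pairs of points with the same perpendicular bisector are concyclic or collinear. A \emph{pattern} for $g$ on a side $J$ of $v$ is a random multiset $P_J$ of at most three points of $J$ such that $\E|P_J\cap A|\ge g_v(A)$ for all Borel $A\subset J$. It describes the positions of the points on a typical line. The \emph{cost} of a choice of patterns on the sides of $v$ is
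\[
\gcd(2,|v|^2)\sum_J\E\sum_{\{s,s'\}\subset P_J}\frac1{|w_v(s)+w_v(s')|},\qquad\text{where }w_v(s):=\frac{\langle v,z(s)\rangle}{|d_v(s)|}.
\]
It measures the proportion of the available bisectors that are used. We call $g$ \emph{circle-admissible} if it is $3$-admissible and has patterns of cost at most $1$ for each of $v=(1,0),(0,1),(1,1)$. All these conditions are linear in $g$ and in the laws of the patterns. Define
\[
\kappa:=\sup\{\val(g):g\text{ is $1$-admissible}\},\qquad\kappa_\circ:=\sup\{\val(g):g\text{ is circle-admissible}\}.
\]

\begin{theorem}\label{thm:circle}
The supremum of $\dens(S)$ over sets $S\subset\Z^2$ with no four points on a circle or a line is $\kappa_\circ$.
\end{theorem}

\begin{theorem}\label{thm:line}
For every $k\ge3$, the supremum of $\dens(S)$ over sets $S\subset\Z^2$ with at most $k$ points on a line is $\kappa k$. For $k=2$ it is at most $2\kappa$.
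\end{theorem}

\begin{proposition}\label{prop:num}
We have $0.64<\kappa<0.74$ and $\frac52\kappa\le\kappa_\circ\le3\kappa$.
\end{proposition}

In particular, every no-three-in-line set $S\subset\Z^2$ has $\dens(S)<1.48$. This improves the bound $1.794$ of~\cite{GJMN}, and is below the constant $3/2$ achieved in finite grids by~\cite{HJSW}.

The upper bounds come from averaging $S$ over all scales, together with the bisector count of~\cite{Thi}. The construction has three steps. An admissible measure may be singular, so we first replace it by one with bounded density. Next, we run a random process that fills the lines in finitely many \emph{heavy} directions according to the patterns, without using any bisector twice. Finally, we delete a point from each remaining forbidden quadruple.

Several ideas are taken from earlier work. Sampling with probability of order $1/\|x\|$ and deleting the outermost point is the method of~\cite{Gho,GG}, and we use the quadruple counts of~\cite{GG}. Treating heavy directions by a nibble~\cite{Rod} and the others by deletion is the strategy of~\cite{GGGKKP}. Dividing by the probability that a point is still available is a standard device, used for collinear triples in~\cite{Pre}. Optimising over limit measures is in the spirit of Simkin's work~\cite{Sim} on $n$-queens. The new ingredients are the programs themselves, the smoothing step, and a process that can nearly exhaust lines and bisectors simultaneously.

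\begin{remark}
We do not know closed forms for $\kappa$ and $\kappa_\circ$, although both can be approximated at an effective rate by truncating the programs (Remark~\ref{rem:eff}). We do not show that the suprema in the theorems are attained. For $k=2$ we prove only the upper bound, because collinear triples in the non-heavy directions are too numerous to delete.
\end{remark}

Section~\ref{sec:proof} derives both theorems from three lemmas, which are proved in Sections~\ref{sec:upper}--\ref{sec:local}. Section~\ref{sec:num} proves Proposition~\ref{prop:num}.

\vspace{8pt}
\paragraph{\textbf{Notation.}}
We write $\|x\|$ for the maximum norm and $|x|$ for the Euclidean norm. Implicit constants may always depend on $k$; other dependencies are specified where they arise. A \emph{direction} is a primitive vector $v$ up to sign, and its \emph{height} is $\|v\|$. Given a threshold $V$, a direction, or a lattice line in that direction, is \emph{heavy} if its height is at most $V$.

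\section{Proof of the main results}\label{sec:proof}

The first lemma gives all the upper bounds, since $g$ is $k$-admissible if and only if $g/k$ is $1$-admissible.

\begin{lemma}\label{lem:upper}
If $S\subset\N^2$ has at most $k\ge1$ points on each line, then there is a $k$-admissible $g$ with $\val(g)\ge\dens(S)$. If $S$ has no four points on a circle or a line, then $g$ can be taken to be circle-admissible.
\end{lemma}

We prove the two lower bounds together. In the \emph{line case}, $k\ge3$ and \emph{admissible} means $k$-admissible. In the \emph{circle case}, $k=3$ and \emph{admissible} means circle-admissible. A measure is \emph{regular} if it has a bounded density that vanishes in a neighbourhood of each rational.

\begin{lemma}\label{lem:smooth}
For every admissible $g$ and $\eps>0$, there is a regular admissible $g'$ with $\val(g')\ge\val(g)-\eps$.
\end{lemma}

\begin{lemma}\label{lem:heavy}
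Let $g$ be regular and admissible, with density at most $B$. Let $V\ge1$ and $0<\eps<1/4$. Then there are a step function $0\le\rho\le B$ with $\val(\rho\,ds)\ge(1-2\eps)\val(g)$, a constant $C_0$, and random sets $S_0\subset Q\subset\N^2$ with the following properties, where $m(x):=\rho(s(x))/r(x)$.
\begin{enumerate}[label=(\alph*)]
\item The events $x\in Q$ are independent and have probability at most $C_0/\|x\|$.
\item Every heavy line contains at most $k$ points of $S_0$. In the circle case, $S_0$ contains no isosceles trapezium whose parallel sides are heavy.
\item For all but finitely many $x$, we have $(1-2\eps)m(x)\le\P(x\in S_0)\le m(x)$.
\item Fix $\eta>0$. If $p\le8$ points $x_1,\dots,x_p$ have norms in $[\eta n,n]$ and no two lie on a common heavy line, then
\[
\P(x_1,\dots,x_p\in S_0)=\prod_i\P(x_i\in S_0)+O(n^{-p-1}),
\]
where the implicit constant does not depend on $n$ or the $x_i$.
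\end{enumerate}
\end{lemma}

As in~\cite{GG}, a concyclic quadruple is \emph{symmetric} if it is an isosceles trapezium, and \emph{asymmetric} otherwise. The height of a collinear quadruple is that of its line. The height of a symmetric quadruple is that of a fixed pair of parallel sides. The \emph{weight} of a finite set $U\subset\N^2$ is $\omega(U):=\prod_{x\in U}\|x\|^{-1}$.

\begin{lemma}\label{lem:weights}
Let $n$ be a power of $2$, and let $\mathcal F$ be the family of collinear quadruples, or the family of symmetric quadruples, in $[n]^2$.
\begin{enumerate}[label=(\alph*)]
\item The asymmetric quadruples in $[n]^2$ have total weight $O(n^{0.98})$.
\item The sum of $\omega(U\cup U')$ over intersecting $U,U'\in\mathcal F$ is $O(n\log^4(2n))$.
\item For $0<\eta\le1$, the members of $\mathcal F$ with a vertex of norm less than $\eta n$ have total weight $O(\sqrt\eta\,n)$.
\item There are $O(n^5/V)$ members of $\mathcal F$ of height greater than $V$, and their total weight is $O(V^{-1/9}n)$.
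\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma~2.2(e)]{GG}, which rests on work of Huxley and Konyagin~\cite{HK}. Part (b) is the bound on $V_1+\dots+V_4$ established for \cite[Lemma~2.2(b),(d)]{GG}. It is shown in the proofs of \cite[Lemma~2.2(a),(c)]{GG} that the members of $\mathcal F$ whose smallest vertex norm lies in $(2^{t-1},2^t]$ have total weight $O(2^t(\log_2n-t+1)^3)$. Summing over $t$ gives (c).

For (d), note that there are $O(h)$ directions $v$ of height $h\le n$. Each is the direction of $O(n^2(n/h)^3)$ collinear quadruples. The same bound holds for trapezia. Indeed, there are $O(n^2\cdot n/h)$ choices for one side $\{x,y\}$ parallel to $v$. A third vertex lies in $\frac12(x+y+\Z v+\Z v^\perp)$, where $v^\perp$ is $v$ rotated by a right angle, so it has $O(n^2/h^2)$ choices, and it determines the fourth. Summing over $h>V$ gives $O(n^5/V)$. By (c), the total weight is therefore $O(\sqrt\eta\,n+\eta^{-4}n/V)$, and we take $\eta=V^{-2/9}$.
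\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:circle} and~\ref{thm:line}]
By Lemmas~\ref{lem:upper} and~\ref{lem:smooth}, it is enough to take a regular admissible $g$ and a small $\eps>0$, and construct a valid set $S$ with $\dens(S)\ge\val(g)-O(\eps)$. Let $B$ bound the density of $g$, choose $V$ with $B^4V^{-1/9}\le\eps$, and apply Lemma~\ref{lem:heavy}. Below, constants in variance bounds and in $O(1)$ terms may depend on everything except $n$.

Call a quadruple \emph{bad} if it is collinear of height greater than $V$ or, in the circle case, if it is asymmetric or symmetric of height greater than $V$. Obtain $S$ by deleting a vertex of largest norm from each bad quadruple in $S_0$. By Lemma~\ref{lem:heavy}(b), $S$ contains no forbidden configuration. Moreover,
\[
|S\cap[n]^2|\ge|S_0\cap[n]^2|-Y_n,
\]
where $Y_n$ is the number of bad quadruples in $S_0\cap[n]^2$.

By Lemma~\ref{lem:heavy}(c), the number of $x\in S_0$ with $\eps n\le\|x\|\le n$ has mean at least $(\val(g)-O(\eps))n$ for large $n$. Its variance is $O(n)$, by parts (a) and (d) of that lemma, since only $O(n^3)$ pairs share a heavy line. Apply Chebyshev's inequality and the Borel--Cantelli lemma along $n=\lceil(1+\eps)^i\rceil$. It follows that $\dens(S_0)\ge\val(g)-O(\eps)$ almost surely.

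It remains to show that almost surely $Y_n=O(\eps n)$ for all large $n$. By monotonicity we may take $n$ to be a power of $2$. By Lemma~\ref{lem:weights}(a), Markov's inequality and Borel--Cantelli, $Q\cap[n]^2$ eventually contains at most $n^{0.99}$ asymmetric quadruples. Fix $\eta>0$ and $V'>V$. Call any other bad quadruple \emph{generic} if its height is at most $V'$, its vertices have norm at least $\eta n$, and no two of them lie on a heavy line.

If a bad quadruple of height at most $V'$ has two vertices on a heavy line, then it is a trapezium and they form a leg or a diagonal. There are $O_{V'}(n^4)$ such trapezia. So, by Lemma~\ref{lem:weights}(c),(d), the non-generic quadruples have total weight $O(\sqrt\eta+\eta^{-4}/V')n+O(1)$. Choose $\eta$ and then $V'$ so that the expected number of them in $Q$ is at most $\eps n$ for large $n$. By Lemma~\ref{lem:weights}(b), this number has variance $O(n\log^4n)$.

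The expected number of generic quadruples in $S_0$ is $O(B^4V^{-1/9}n)+O(1)=O(\eps n)$, by Lemmas~\ref{lem:heavy}(c),(d) and~\ref{lem:weights}(d). To bound the variance, note that there are $O(n^5)$ generic quadruples, and that any $i\ge1$ points lie in $O(n^{4-i})$ of them. If no heavy line meets both $U$ and $U'$, then the covariance of their indicators is $O(n^{-9})$, by Lemma~\ref{lem:heavy}(d). Among the other pairs, $O(n^9)$ are disjoint and $O(n^{9-i})$ share exactly $i$ vertices. By Lemma~\ref{lem:heavy}(a), such pairs lie in $Q$ with probability $O(n^{-8})$ and $O(n^{i-8})$, respectively. Hence the variance is $O(n)$. Chebyshev's inequality and Borel--Cantelli now finish the proof.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\delta_s$ be the unit mass at $s$, and define
\[
g_N:=\frac1{\log N}\sum_{x\in S,\ r(x)\le N}\frac{\delta_{s(x)}}{r(x)}.
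\]
Let $v=(b-a,a)$. The lattice lines parallel to $v$ are the level sets of the integer $\det(v,x)=r(x)d_v(s(x))$, and each contains at most $k$ points of $S$. So the load of $g_N$ on either side of $v$ is at most
\[
\frac k{\log N}\sum_{D\le bN}\frac1D=k+o(1),
\]
and $g_N(\{a/b\})=o(1)$. Hence $g_N((a/b-u,a/b+u))\le2kbu+o(1)$ for every $u>0$. In particular the total masses are bounded, and a subsequence converges weakly to a measure $g$ with no mass at any rational. Loads are lower semicontinuous, so $g$ is $k$-admissible. By partial summation,
\[
\val(g_N)\ge\frac1{\log N}\sum_{x\in S,\ \|x\|\le N/2}\frac1{\|x\|}\ge\dens(S)-o(1),
\]
and therefore $\val(g)\ge\dens(S)$.

Now suppose that $S$ has no four points on a circle or a line. Fix $v\in\{(1,0),(0,1),(1,1)\}$ and a side $J$. Choose $D\in[N]$ with probability $1/(DH_N)$, where $H_N=\sum_{D\le N}1/D$. Let $P_{J,N}$ consist of the values $s(x)\in J$ for $x\in S$ with $r(x)\le N$ and $|\det(v,x)|=D$. It has at most three points, and its mean measure on $J$ is $(\log N/H_N)\,g_N/|d_v|$.

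Two points $x,y$ on this line satisfy
\[
w_v(s(x))+w_v(s(y))=\langle x+y,v\rangle/D.
\]
The integer $\langle x+y,v\rangle\le2N$ is positive and divisible by $\gcd(2,|v|^2)$, and it determines the perpendicular bisector of $\{x,y\}$. It therefore takes distinct values on distinct pairs of $S$ parallel to $v$. So the cost of the multisets $P_{J,N}$ is at most $H_{2N}/H_N=1+o(1)$.

Pass to a further subsequence along which each $P_{J,N}$ converges in law, as a multiset in the closure of $J$, and delete the endpoints of $J$ from the limit. The resulting multiset has mean measure $g_v$ on $J$. The cost is at most $1$ by lower semicontinuity.
\end{proof}

\section{Smoothing}\label{sec:smooth}

We record three bounds for a $k$-admissible $g$. For integers $p,q\ge1$, the Cauchy--Schwarz inequality and the constraints at $0$ and $1$ give
\begin{equation}\label{eq:cs}
\int\frac{g(ds)}{ps+q(1-s)}\le\frac1{(p+q)^2}\int\Big(\frac ps+\frac q{1-s}\Big)g(ds)\le\frac k{p+q}.
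\end{equation}
In particular, $g$ has total mass at most $k/2$. The constraints at $a/b$ give
\begin{equation}\label{eq:near}
g([a/b-u,a/b+u])\le2kbu.
\end{equation}
Finally, for $s_0\in[0,1]$ and $0<\delta<1$, Dirichlet's theorem gives $a/b$ with $b\le\delta^{-1/2}$ and $|bs_0-a|\le\sqrt\delta$. Then $|bs-a|\le3\sqrt\delta$ whenever $|s-s_0|\le2\delta$, so
\begin{equation}\label{eq:dir}
g([s_0-2\delta,s_0+2\delta])\le6k\sqrt\delta.
\end{equation}

Smoothing at scale $\delta$ may violate the constraints with $b$ near $\delta^{-1/2}$. We show that the violation is bounded, and then dilute it by averaging over many scales.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\eta>0$ be small. Put $L=\lceil\eta^{-2}\rceil$, $\delta_i=\eta^{10^i}$ for $i\in[L]$, and $V_0=\delta_L^{-2}$. Let $G$ be the set of $s$ such that $|s-a/b|\ge\eta b^{-4}$ for all $a/b$ with $b\le V_0$. By~\eqref{eq:near}, restricting $g$ to $G$ loses mass $O(\eta)$.

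Fix $\delta=\delta_i$, and put
\[
u_b:=\eta\delta\min\{1,(b\sqrt\delta)^{-3}\},\qquad X:=\bigcup_{a/b}(a/b-u_b,a/b+u_b).
\]
Fractions with denominator at most $2^j\delta^{-1/2}$ are at least $4^{-j}\delta$ apart. Hence $X$ meets any interval of length $2\delta$ in a set of measure $O(\sum_{j\ge0}4^j8^{-j}\eta\delta)=O(\eta\delta)$. Let $g^{(i)}$ be obtained by convolving $g|_G$ with the uniform distribution on $[-\delta,\delta]$ and then removing all mass in $X$. It is regular, has density at most $k/\delta$, and satisfies $\val(g^{(i)})\ge\val(g)-O(\eta)$. We bound its load on one side of $a/b$ in three ranges.

If $b\le\delta^{-1/5}$, then $\delta\le\eta|s-a/b|$ for all $s\in G$. So the load is at most $k/(1-\eta)$.

If $b\ge\delta^{-2}$, then the density bound shows that the load is at most $\frac k{\delta b}\log(1/u_b)\le k$.

Now suppose that $\delta^{-1/5}<b<\delta^{-2}$. The mass that started at distance at least $2\delta$ from $a/b$ contributes at most $2k$. The remaining mass $M$ contributes at most $\frac M{2\delta b}\log(3\delta/u_b)$. Put $y=b\sqrt\delta$. If $y\le1$, then this is at most $2k\log(3/\eta)$ by~\eqref{eq:near}. If $y>1$, then it is at most $(3k/y)\log(3y^3/\eta)$ by~\eqref{eq:dir}. So the load is $O(\log(1/\eta))$.

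The ranges $(\delta_i^{-1/5},\delta_i^{-2})$ are disjoint. Hence all loads of $\bar g:=L^{-1}\sum_ig^{(i)}$ are at most
\[
\frac k{1-\eta}+O\Big(\frac{\log(1/\eta)}L\Big)=k+O(\eta).
\]

In the circle case we also need patterns. Take a pattern for $g$, delete its points outside $G$, choose $i\in[L]$ uniformly, and shift each remaining point by a uniform element of $[-\delta_i,\delta_i]$. Each of $s$, $1-s$ and $|2s-1|$ changes by a factor in $[1-\eta,1+\eta]$. We thus obtain patterns for $(1-\eta)\bar g$ of cost at most $(1+\eta)/(1-\eta)$. Replacing them by the empty set with probability $2\eta$ brings the cost down to at most $1$.

In both cases, $g'=(1-K\eta)\bar g$ is admissible for a suitable $K=K(k)$. Taking $\eta$ small finishes the proof.
\end{proof}

\begin{remark}\label{rem:eff}
This proof used the load constraints on $g$ only for $b\le V_0$. So discarding the constraints with $b>V_0$ changes $\kappa$ and $\kappa_\circ$ by $O(\eta)$.
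\end{remark}

\section{Heavy directions}\label{sec:heavy}

Fix $g$, $V$ and $\eps$ as in Lemma~\ref{lem:heavy}. We first choose patterns for every heavy direction. To \emph{place $j$ copies with law $\mu$} means that, with probability $\mu(A)$, the pattern consists of $j$ copies of one point of $A$. Any probability left over goes to the empty pattern.

In the line case we allow patterns to have $k$ points, and place $k$ copies with law $g_v/k$ on each side. For $v=(p,-q)$ with $p,q\ge1$, this is possible by~\eqref{eq:cs}.

In the circle case, we are given patterns for $(1,0)$, $(0,1)$ and $(1,1)$. For the other directions we proceed as follows, where $p,q\ge1$.
\begin{itemize}
\item If $v=(p,q)$ and $p+q\ge3$, place three copies with law $g_v/3$. By~\eqref{eq:cs}, the cost is at most $\int g(ds)/\langle v,z(s)\rangle\le3/(p+q)\le1$.
\item If $v=(p,-q)$ and $p+q\ge3$, then $g_v$ has mass at most $1$ by~\eqref{eq:cs}. Place a single point with law $g_v$.
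\item If $v=(1,-1)$, then $d_v=1$, $w_v(s)=1-2s$, and $g$ has mass at most $3/2$. Place one copy with law $g/3$ and two copies with law $g/3$. Pairs with $s<1/2$ and pairs with $s>1/2$ have different bisectors, so we compute the cost separately on these two halves. On each it is $\frac13\int g(ds)/|1-2s|\le1$.
\end{itemize}

Next we discretise. As $g$ is regular, it is carried by finitely many disjoint intervals $I_j$ of positive $g$-measure whose closures contain no zero of any heavy $d_v$. We call these \emph{sectors}. We take them so short that $\max(s,1-s)$, each heavy $|d_v|$, and each $|w_v|$ for which the patterns contain pairs, vary by a factor of at most $1+\eps$ on each sector. Put $\rho=(1-\eps)g(I_j)/|I_j|$ on $I_j$, and $\rho=0$ elsewhere. Then $\rho\le B$, $\val(\rho\,ds)\ge(1-2\eps)\val(g)$, and
\[
\lambda_{v,j}:=\int_{I_j}\frac{\rho(s)\,ds}{|d_v(s)|}\le g_v(I_j).
\]
Delete points from the patterns at random, so that the expected number in $I_j$ is exactly $\lambda_{v,j}$ and none lie outside the sectors. Each remaining point is called a \emph{slot}, and we remember only its sector, which is its \emph{label}. There are now finitely many possible patterns. If the labels $i,j$ can occur together, let $\gamma_{v,i,j}$ be the supremum of $1/|w_v(s)+w_v(s')|$ over $I_i\times I_j$. In the circle case,
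\begin{equation}\label{eq:cost}
\gcd(2,|v|^2)\sum_J\E\sum_{\{i,j\}\subset P_J}\gamma_{v,i,j}\le1+\eps,
\end{equation}
where the two halves are again treated separately if $v=(1,-1)$.

Let $\mathcal V$ be the set of heavy directions, and put
\[
c:=\frac\eps2\min\{1,\min_{v,j}\lambda_{v,j}\},\qquad C:=(kc^{-k})^{|\mathcal V|}.
\]
We will choose a large integer $T$, and then a large $r_0$. In this section, implicit constants may depend on all the data fixed so far. They do not depend on $r_0$, and they depend on $T$ only where indicated.

A \emph{site} is a point $x\in\N^2$ with $r(x)\ge r_0$ and with $s(x)$ in a sector. In the circle case, two sites $x,y$ on a line in a heavy direction $v$ form a \emph{couple} if their sectors can occur together in a pattern for that line. We identify their \emph{bisector} with the pair $(v,\beta)$, where $\beta=\langle x+y,v\rangle$. In the line case there are no couples. A \emph{resource} is a heavy line containing a site, or the bisector of a couple.

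By the choice of sectors, all sites on one heavy line have norms of the same order $n$. The same holds for all sites in couples with a given bisector. We say that the resource and these sites are \emph{at scale $n$}. A line at scale $n$ has $O(n)$ sites, and a bisector at scale $n$ has $O(n^2)$ couples.

We need two estimates for the function $m$. First, for a heavy line $\ell$ in direction $v$ at scale $n$,
\begin{equation}\label{eq:line}
\sum_{x\in\ell,\ s(x)\in I_j}m(x)\le\lambda_{v,j}+O(1/n).
\end{equation}
Indeed, without the cutoff $r_0$, the left side is a Riemann sum for $\int m(x_0+tv)\,dt$ over the sector, where $x_0\in\ell$. Since $m$ is homogeneous of degree $-1$, this integral is the same for all lines on that side. Averaging over $0<|\det(v,x_0)|\le1$ and using $dx=r\,dr\,ds$ shows that it equals $\lambda_{v,j}$.

Second, summing over the ordered couples $(x,y)$ in the sectors $I_i,I_j$ with a given bisector $(v,\beta)$ at scale $n$, we have
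\begin{equation}\label{eq:bis}
\sum_{(x,y)}m(x)m(y)\le\gcd(2,|v|^2)\lambda_{v,i}\lambda_{v,j}\gamma_{v,i,j}+O(1/n).
\end{equation}
To see this, drop the cutoff again. The point $x$ determines $y$ by reflection, and $y$ is a lattice point exactly when $2\langle x,v\rangle\equiv\beta\pmod{|v|^2}$. If $\gcd(2,|v|^2)$ divides $\beta$, then the solutions form a coset of a lattice that does not depend on $\beta$. So the left side is a Riemann sum. By homogeneity it equals $\Gamma+O(1/|\beta|)$, for a constant $\Gamma$, for all such $\beta$ of the relevant sign. Now sum over $|\beta|\le N$. Only the lines with $|\det(v,x)|\le\gamma_{v,i,j}N$ contribute, so~\eqref{eq:line} gives
\[
\Gamma N/\gcd(2,|v|^2)\le(1+o(1))\gamma_{v,i,j}N\lambda_{v,i}\lambda_{v,j},
\]
which proves~\eqref{eq:bis}.

We now define the process. Each heavy line receives an independent copy of the pattern for its direction and side, with all slots empty. Independently, each site $x$ is \emph{called} in at most one of the rounds $1,\dots,T$, with probability $Cm(x)/T$ for each round. Let $Q$ be the set of called sites. Some of them will be \emph{accepted}, and these form $S_0$. A bisector is \emph{used} once both sites of one of its couples have been accepted.

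Let $h_t(\ell,j)$ be the expected number of empty slots with label $j$ on $\ell$ at the start of round $t$. Let $f_t(\beta)$ be the probability that the bisector $\beta$ is unused at that time; we suppress $v$ from the notation. If either number is less than $c$, replace it by $c$. These deterministic quantities are defined round by round.

Let $x$ be a site in sector $I_j$, and let $\ell$ be the line through $x$ in a heavy direction $v$. Using the state at the start of round $t$, put
\[
W_v(x):=\frac{\#\{\text{empty slots on $\ell$ with label $j$}\}}{h_t(\ell,j)}\prod_y\frac{\one\{\beta(x,y)\text{ is unused}\}}{f_t(\beta(x,y))}.
\]
Here $y$ runs over the accepted sites on $\ell$, and $\beta(x,y)$ is the bisector of $\{x,y\}$. The product is omitted in the line case, and $W_v(x)=0$ if there is no such empty slot. Note that $\prod_vW_v(x)\le C$.

A site $x$ called in round $t$ is \emph{crowded} if another site called in round $t$ lies on a heavy line through $x$. It is also crowded if there are distinct couples $\{x,y\}$ and $\{x',y'\}$ with the same bisector such that $x'$ is called in round $t$ and $y,y'$ were called earlier. Crowded sites are rejected. Any other site called in round $t$ is accepted, independently, with probability
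\[
\frac{1-\eps}C\prod_{v\in\mathcal V}W_v(x).
\]
It then enters a uniformly random empty slot with its label on each heavy line through it.

Part (a) of Lemma~\ref{lem:heavy} is immediate. For part (b), each accepted site occupies its own slot, so heavy lines have at most $k$ accepted sites. Suppose that two accepted couples share a bisector. The two sites of a couple are accepted in different rounds; let $x$ and $x'$ be the later sites of the two couples. If they were called in the same round, then they were crowded. Otherwise, the later of them found the bisector used. Both are impossible, and (b) follows.

The \emph{record} of a line consists of its pattern and the list of which sites entered which slots in which rounds. The record of a bisector is the round, if any, in which it became used. For a set $A$ of sites, let $\res(A)$ consist of the heavy lines meeting $A$ and the bisectors of couples in $A$. A \emph{seed} is a pair $(Y,R)$, where $Y$ is a set of $O(1)$ sites and $R\supset\res(Y)$ is a set of $O(1)$ resources. The next lemma is proved in Section~\ref{sec:local}.

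\begin{lemma}\label{lem:local}
Let $(Y_i,R_i)$ be $O(1)$ seeds at scale $n$, with the $R_i$ pairwise disjoint. Let $F_i$ be the event that each site of $Y_i$ is called in a prescribed round. Let $E_i\subset F_i$ be an event determined by the records of the resources in $R_i$. Then
\[
\P\Big(\bigcap_iE_i\Big)=\prod_i\P(E_i)+O_T(1/n)\prod_i\P(F_i).
\]
\end{lemma}

From now on, $\xi$ denotes any quantity of size $O(1/T)+O_T(1/n)$.

\begin{lemma}\label{lem:round}
Suppose that no value of $h_t$ or $f_t$ had to be replaced by $c$. Let $x$ be a site at scale $n$ in sector $I_j$ on a heavy line $\ell$. Let $E$ be an event, determined by the record of $\ell$ before round $t$, on which a given slot $\sigma$ has label $j$ and is empty. Then
\[
\P(E,\ x\text{ enters $\sigma$ in round }t)=\frac{m(x)}T\Big(\frac{(1-\eps)\P(E)}{h_t(\ell,j)}+\xi\theta\Big)
\]
with $\theta=1$. If $E$ implies that a given site $y_0\ne x$ entered $\ell$ in a given round, then this holds with $\theta=m(y_0)/T$.
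\end{lemma}

\begin{proof}
Condition on $x$ being called in round $t$, and on the call of $y_0$ if it is specified. The expected number of sites or pairs of couples that make $x$ crowded is then $\xi$. Indeed, heavy lines have $O(n)$ sites, bisectors have $O(n^2)$ couples, and each of these configurations needs a further site to be called in round $t$. So we may ignore crowding.

Let $v$ be the direction of $\ell$. With crowding ignored, $x$ enters $\sigma$ with conditional probability $(1-\eps)Z/C$, where
\[
Z:=\frac1{h_t(\ell,j)}\prod_y\frac{\one\{\beta(x,y)\text{ is unused}\}}{f_t(\beta(x,y))}\prod_{u\in\mathcal V\setminus\{v\}}W_u(x)\le C.
\]
The history before round $t$ depends only on the calls made before round $t$, and $x$ is among those with probability $O(1/n)$. So, setting $Z=0$ if $x$ has been accepted earlier, it suffices to show that
\begin{equation}\label{eq:Z}
\E[\one_EZ]=\P(E)/h_t(\ell,j)+O_T(\theta/n).
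\end{equation}

Expand the expectation according to the records, before round $t$, of all heavy lines $\ell_u$ through $x$. Let $Y_u$ be the set of accepted sites on $\ell_u$. Summed over all records compatible with $E$, the probability that the sites of $\bigcup Y_u$ are called in the stated rounds is $O_T(\theta)$. For each choice of records, consider the seeds $(Y_u,\{\ell_u\}\cup\res(Y_u))$, together with the seeds $(\varnothing,\{\beta(x,y)\})$ for the bisectors appearing in $Z$.

These seeds have disjoint resource sets unless a heavy line joins sites in two different sets $Y_u$, or some $\beta(x,y)$ is the bisector of a couple in some $Y_u$. In either event, a site other than $y_0$ is determined by the others up to $O(1)$ choices. Such records, and those containing $x$, contribute $O_T(\theta/n)$ in total.

For all other records, Lemma~\ref{lem:local} lets us treat the seeds as independent, with total error $O_T(\theta/n)$. Each factor $\one\{\beta\text{ is unused}\}/f_t(\beta)$ then has mean $1$. Summing over the records of $\ell_u$ for $u\ne v$ gives a factor $1$, by the definition of $h_t$. Summing over the records of $\ell$ gives $\P(E)$. This proves~\eqref{eq:Z}.
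\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We show by induction that no replacement by $c$ is ever needed. This is clear in round $1$. Suppose that it holds up to round $t$. Summing Lemma~\ref{lem:round} over patterns and slots gives, for $u\le t$,
\begin{equation}\label{eq:marg}
\P(x\text{ is accepted in round }u)=(1-\eps+\xi)m(x)/T.
\end{equation}
By~\eqref{eq:line}, the expected number of empty slots with label $j$ on a line in direction $v$ after round $t$ is therefore at least $\eps\lambda_{v,j}+\xi$.

We turn to bisectors. Fix a line $\ell$ in direction $v$, a pattern $\tau$ of probability $\pi$, and a slot $\sigma$ of $\tau$ with label $j$. Put
\[
\psi_u:=\frac{1-\eps}{Th_u(\ell,j)}\sum_xm(x)=O(1/T),\qquad p_u:=\prod_{i<u}(1-\psi_i),
\]
where $x$ runs over the sites of $\ell$ in sector $I_j$. Summing Lemma~\ref{lem:round} over $x$ shows that, for $E$ as in that lemma,
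\begin{equation}\label{eq:fill}
\P(E,\ \sigma\text{ is filled in round }u)=\psi_u\P(E)+\xi\theta/T.
\end{equation}
Iterating, the probability that $\ell$ has pattern $\tau$ and $\sigma$ is empty at the start of round $u$ is $\pi p_u+\xi$. Summing over $\tau$ and $\sigma$ gives $h_u(\ell,j)=\lambda_{v,j}p_u+\xi$. Hence
\begin{equation}\label{eq:ratio}
p_u/h_u(\ell,j)=1/\lambda_{v,j}+\xi.
\end{equation}

Let $\sigma'$ be a second slot of $\tau$, with label $j'$, and define $p'_u$ in the same way. Let $u'<u\le t$, and let $x,y$ be distinct sites of $\ell$ in the sectors $I_j,I_{j'}$. At most one slot of $\ell$ is filled in each round. So by~\eqref{eq:fill}, the probability that the pattern is $\tau$ and both slots are empty at the start of round $u'$ is $\pi p_{u'}p'_{u'}+\xi$. By Lemma~\ref{lem:round} and~\eqref{eq:ratio}, the probability that, in addition, $y$ enters $\sigma'$ in round $u'$ is
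\[
\frac{m(y)}T\Big(\frac{(1-\eps)\pi p_{u'}}{\lambda_{v,j'}}+\xi\Big).
\]
By~\eqref{eq:fill} with $\theta=m(y)/T$, requiring $\sigma$ to stay empty until round $u$ replaces $p_{u'}$ by $p_u$ in this expression. One more application of Lemma~\ref{lem:round} and~\eqref{eq:ratio} shows that the probability that $x$ then enters $\sigma$ in round $u$ is
\[
\frac{m(x)m(y)}{T^2}\Big(\frac{(1-\eps)^2\pi}{\lambda_{v,j}\lambda_{v,j'}}+\xi\Big).
\]
By symmetry, the same formula holds when $u<u'$. Sum it over the at most $T^2$ pairs of rounds, over the ordered couples with a given bisector, and over sides, patterns and unordered pairs of slots. By~\eqref{eq:bis} and~\eqref{eq:cost}, the bisector is used by the end of round $t$ with probability at most
\[
(1-\eps)^2(1+\eps)+\xi\le1-\eps+\xi.
\]

Choose $T$ and then $r_0$ so large that $Cm(x)\le1$ for all sites, and that the errors $\xi$ in these bounds for slots and bisectors, and in~\eqref{eq:marg}, are at most $c$ in absolute value. Then no replacement is needed in round $t+1$, which completes the induction.

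Part (c) now follows by summing~\eqref{eq:marg} over all rounds. Part (d) follows from Lemma~\ref{lem:local} for the seeds $(\{x_i\},\res(\{x_i\}))$, summed over the rounds in which the $x_i$ are called.
\end{proof}

\section{Local independence}\label{sec:local}

In this section, implicit constants may also depend on $T$, and on the ratios between $n$ and the norms of the sites in the seeds.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
A \emph{link} of a line is a site of $Q$ on it. A \emph{link} of a bisector is one of its couples with both sites in $Q$. Given a seed $(Y,R)$ with $Y\subset Q$, let $N_0=Y$, and obtain $N_{i+1}$ from $N_i$ by adding all links of the resources in $R\cup\res(N_i)$. Put $N=N_{2T+1}$. All sites that can occur in $N$ are at scale $n$.

The decision on a site of $N_i$ depends only on the patterns of its lines, on its own random choices, and on the calls and earlier decisions in $N_{i+2}$. So the records of $R$ are determined by $N$, the rounds and random choices of its sites, and the patterns of the lines in $R\cup\res(N)$. Given $Q$, all these further variables are independent.

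We claim that, conditionally on $Y\subset Q$,
\begin{equation}\label{eq:chain}
\E|N|^3=O(1),\qquad\P(e\in\res(N))=O(1/n)\quad\text{for each resource }e\notin R.
\end{equation}
Call $Y=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_u$ a \emph{chain} if each $A_i$ is obtained by adding a link of a resource in $R\cup\res(A_{i-1})$. A resource in $\res(N_i)$ is determined by at most two sites of $N_i$. So, by induction on $i$, any three sites of $N$ lie in the last set of a chain of length $O(1)$. A step of a chain adds one new site in $O(n)$ possible ways, or two new sites in $O(n^2)$ possible ways. Each new site is in $Q$ with probability $O(1/n)$. Hence the expected number of chains of length $O(1)$ is $O(1)$, which gives the first bound.

For the second, consider the first step of a chain at which $e$ enters $\res(A_i)$. This step adds a link of a resource other than $e$. If $e$ is a line, then a new site lies on $e$. This leaves $O(1)$ choices for a step with one new site, and $O(n)$ for a step with two. If $e$ is a bisector, then a new site is the reflection in $e$ of an old one, which leaves $O(1)$ choices. In each case we save a factor $n$, proving~\eqref{eq:chain}.

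Now sample the sets $N$ for the different seeds independently, each conditionally on its own $Y_i\subset Q$, and call them $A^1,A^2,\dots$. Say that this tuple is \emph{separated} if the sets $R_i\cup\res(A^i)$ are pairwise disjoint. By~\eqref{eq:chain}, it is separated with probability $1-O(1/n)$. Fix a separated tuple, and put $A=\bigcup A^i$. We compare its probability with the probability of the same tuple for a single $Q$, conditioned to contain $\bigcup Y_i$.

Call a resource \emph{inner} for $i$ if its links are added at some stage in the construction of $A^i$. The $i$th seed produces $A^i$ exactly when $A^i\subset Q$ and the event $G_i$ holds that every link of an inner resource for $i$ lies in $A^i$. The sets $A^i$ are disjoint, so the events $A^i\subset Q$ contribute the same factor in both models.

Condition on $A\subset Q$. By separation, a link of an inner resource for $i$ that meets $A\setminus A^i$ must be a couple consisting of a site of $A$ and its reflection outside $A$. There are $O(|A|^3)$ such reflections. So $\bigcap G_i$ holds provided that none of these is in $Q$ and, for each $i$, the event $G_i$ holds with $A\setminus A^i$ removed from $Q$. These are all decreasing events in the sites outside $A$, and removing sites only makes $G_i$ more likely. By Harris's inequality~\cite{Har},
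\[
\P\Big(\bigcap_iG_i\;\Big|\;A\subset Q\Big)\ge\big(1-O(|A|^3/n)\big)\prod_i\P(G_i\mid A^i\subset Q).
\]
Summing over separated tuples and using~\eqref{eq:chain}, we find that the two laws of $(A^1,A^2,\dots)$ are within total variation distance $O(1/n)$. For a separated tuple, the further variables attached to different seeds are disjoint, and hence independent. Thus
\[
\P\Big(\bigcap_iE_i\;\Big|\;\bigcap_iF_i\Big)=\prod_i\P(E_i\mid F_i)+O(1/n).
\]
Since the $F_i$ are independent, the lemma follows.
\end{proof}

\section{Numerical bounds}\label{sec:num}

\begin{proof}[Proof of Proposition~\ref{prop:num}]
The bound $\kappa_\circ\le3\kappa$ is immediate. Let $g$ be $\frac52$-admissible. For $v=(1,0),(0,1),(1,1)$, place two copies with law $g_v/5$ and three copies with law $g_v/5$ on each side. The cost is $\frac25\gcd(2,|v|^2)\int g(ds)/\langle v,z(s)\rangle$. This is at most $1$, by the constraints at $0$ and $1$ and by~\eqref{eq:cs}. Hence $\kappa_\circ\ge\frac52\kappa$.

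To estimate $\kappa$, we may assume by averaging that $g$ is symmetric about $1/2$. Let $\nu$ be the image of the measure $g(ds)/s$ on $(1/2,1)$ under the map $t=(1-s)/s$. Then $\val(g)=2\nu((0,1))$. The load constraints say that
\[
\Lambda^-_{p/q}:=\int_{t<p/q}\frac{\nu(dt)}{p-qt}\le1,\qquad\Lambda^+_{p/q}:=\int_{t>p/q}\frac{\nu(dt)}{qt-p}+\int\frac{\nu(dt)}{q-pt}\le1
\]
for all reduced $p/q\in[0,1]$.

For the upper bound, note that
\[
0.232\,\Lambda^+_{0}+0.103\,\Lambda^-_{1}+0.031\,\Lambda^+_{1/2}+0.005\,\Lambda^-_{1/2}=\int F\,d\nu,
\]
where
\[
F(t)=0.232\Big(1+\frac1t\Big)+\frac{0.103}{1-t}+0.031\Big(\frac{\one_{t>1/2}}{2t-1}+\frac1{2-t}\Big)+0.005\,\frac{\one_{t<1/2}}{1-2t}.
\]
The function $F$ is convex on $(0,1/2)$ and on $(1/2,1)$. We have $F(0.445)>1.0043$ and $0<F'(0.445)<0.0021$, while $F(0.677)>1.0045$ and $0<F'(0.677)<0.0041$. The tangents at these points show that $F>1.003$ on both intervals. Hence $\kappa\le2\cdot0.371/1.003<0.74$.

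For the lower bound, start with Lebesgue measure on
\[
K=[0.36,0.48]\cup[0.56,0.657]\cup[0.682,0.745]\cup[0.755,0.82],
\]
which has length $0.345$. Direct integration gives the following upper bounds for $q\le4$.
\[
\begin{array}{c|ccccccc}
p/q&0&1/4&1/3&1/2&2/3&3/4&1\\\hline
\Lambda^-&0&0&0&0.973&0.966&0.924&0.986\\
\Lambda^+&0.964&0.419&0.935&0.992&0.924&0.822&0.986
\end{array}
\]
For each reduced $p/q$ with $q\ge5$, remove from $K$ the interval
\[
\Big(\frac pq-\Big(\frac pq-0.36\Big)_+e^{-q},\ \frac pq+\Big(0.82-\frac pq\Big)_+e^{1-q}\Big).
\]
Let $\nu$ be Lebesgue measure on what remains. For these fractions we have $\Lambda^-_{p/q}\le1$. Since $q-pt\ge q(1-t)$, we also have $\Lambda^+_{p/q}\le(q-1)/q+\Lambda^-_1/q\le1$. So $\nu$ satisfies all the constraints.

It remains to bound the length removed. For $q=5$ it is at most $0.72e^{-5}+0.66e^{-4}<0.017$, and for $q=6$ it is zero. For $q=7,8,9$, at most $3,2,3$ intervals meet $K$, respectively, and each has length at most $0.46e^{1-q}$. These contribute less than $0.005$. The denominators $q\ge10$ contribute at most $\sum_{q\ge10}0.82\,qe^{1-q}<0.002$. Therefore $\kappa\ge2(0.345-0.024)>0.64$.
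\end{proof}

\end{document}
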